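\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\Qbar{{\bar\QQ}}
\def\Ocal{{\mathcal O}}
\def\Zcal{{\mathcal Z}}
\def\hhat{{\hat h}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Ih's Conjecture at Julia Points]{Ih's Conjecture at Julia Points for a Class of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ih has conjectured that only finitely many preperiodic points of a rational map are $S$-integral with respect to a given non-preperiodic point $P$. Apart from maps arising from algebraic groups, this has been known only when $P$ lies in the Fatou set at every place. For a class of polynomials over $\QQ$ defined by congruences at three primes, we prove it under conditions on $P$ at the finite places alone. We obtain cases in which $P$ lies in the complex Julia set, and explicit polynomials for which the conjecture holds at every rational point.
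\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a finite set $S$ of its places which contains the archimedean ones. For $P,Q\in\PP^1(\bar K)$, one calls $Q$ {\em $S$-integral with respect to $P$} if no $K$-conjugate of $Q$ has the same reduction as a $K$-conjugate of $P$ at a place outside $S$. Write $\phi^n$ for the $n$-th iterate of a rational map $\phi$. A point $Q$ with finite orbit is {\em preperiodic}. It has {\em type $(m,n)$} if $m\geq0$ is least such that $\phi^m(Q)$ is periodic, and $n$ is the least period of $\phi^m(Q)$.

\begin{conj}[Ih]\label{IhConj}
If $\phi\in K(z)$ has degree at least two and $P\in\PP^1(\bar K)$ is not preperiodic, then only finitely many preperiodic points are $S$-integral with respect to $P$.
\end{conj}

Using linear forms in logarithms, Baker-Ih-Rumely \cite{BIR} proved this for power maps and Latt\`es maps, and Ih-Tucker \cite{IT} for Chebyshev maps. For general $\phi$, Petsche \cite{Petsche} proved it when every conjugate of $P$ lies in the Fatou set at every place, and Young \cite{Young} made this effective for polynomials. With no Fatou hypothesis, Szpiro-Tucker \cite[Prop.~6.3]{ST} showed that there are only finitely many $n$ for which {\em all} points of period $n$ are $S$-integral. As far as we know, the conjecture has not been proved for any point of a Julia set unless $\phi$ arises from an algebraic group.

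In this paper we remove the archimedean part of Petsche's hypothesis for a class of polynomials. Let $\ell$ be an odd prime, let $q>\ell$ be a power of $2$, and put $d=q\ell$; thus $d=12,24,40,48,56,\dots$. We call $\phi=c_dz^d+\dots+c_0\in\QQ[z]$ {\em admissible} if the following hold.
\begin{itemize}
\item[{\bf (A)}] $\phi\equiv \frac12z^qH(z)^{2q}+b \pmod{2\ZZ_2[z]}$, for some $b\in\ZZ$ and some monic $H\in\ZZ[z]$ of degree $(\ell-1)/2$ such that $zH(z)$ is separable modulo $2$.
\item[{\bf (B)}] $\phi\equiv z^d-dz^{d-1}\pmod{\ell^2\ZZ_\ell[z]}$.
\item[{\bf (C)}] For some prime $p>d$ we have $\phi\in\ZZ_p[z]$, $\ord_p c_d=1$ and $\ord_p c_{d-1}=0$.
\end{itemize}
These are open conditions at three primes. An admissible polynomial is never conjugate to a power map or a Chebyshev map (Lemma \ref{InvLem}).

We say that $z\in\CC_v$ {\em escapes} if $|\phi^j(z)|_v\to\infty$. For a prime $v$, we say that $z$ is {\em trapped} if $\phi\in\ZZ_v[z]$ and some $\phi^j(z)$ is $v$-integral.

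\begin{thm}\label{MainThm}
Let $K=\QQ$, let $\phi$ be admissible, let $S$ be any finite set of places containing $\infty$, and let $P\in\Qbar$ be non-preperiodic.
\begin{itemize}
\item[{\bf (a)}] For every $M$, only finitely many points of type $(m,n)$ with $\min\{m,n\}\leq M$ are $S$-integral with respect to $P$. In particular, only finitely many periodic points are.
\item[{\bf (b)}] Suppose that every conjugate of $P$ in $\CC_2$ escapes, and that for each odd prime $v$ every conjugate of $P$ in $\CC_v$ escapes or is trapped. Then only finitely many preperiodic points are $S$-integral with respect to $P$.
\end{itemize}
\end{thm}

Part (a) has no local hypothesis on $P$, and part (b) has none at infinity. The condition at an odd prime $v$ is automatic if $\phi\in\ZZ_v[z]$ and $c_d\in\ZZ_v^\times$. For suitable $\phi$ the remaining conditions are automatic as well.

\begin{cor}\label{MainCor}
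Let $\phi$ be admissible, with $b$ and $H(1)$ odd. Assume that $2\phi\in\ZZ[z]$, and that $2c_d$ is squarefree and prime to $2c_{d-1}$. Then Conjecture \ref{IhConj} holds for $K=\QQ$, every $S$, and every non-preperiodic $P$ such that $\QQ(P)$ is unramified at the primes dividing $4c_d$. In particular it holds for every non-preperiodic $P\in\PP^1(\QQ)$.
\end{cor}

{\em Example 1.} The corollary applies to
\[
\phi(z)=\tfrac{25}{2}\,z^8(z^2+z+1)^{16}+126z^{40}+10z^{39}-25,
\]
with $q=8$, $\ell=5$ and $p=2c_d=277$. For each $d=q\ell$ with $\ell\geq5$, it applies to a positive proportion of the polynomials of degree $d$ in $\frac12\ZZ[z]$.

\medskip

{\em Example 2.} In each of our degrees, Theorem \ref{MainThm}(b) applies to points which are provably in the complex Julia set. Given a polynomial $\psi$ of degree at most $d$ and distinct nonzero $x,y$, there is a unique $T$ of degree at most $3$ such that $\phi=\psi+T$ satisfies
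\[
\phi(0)=\phi(y)=0,\qquad \phi(x)=y,\qquad\phi'(x)=0.
\]
If $z^4$ divides $\psi$, $y=x^5$ and $x\to0$ in a local field, then $T\to0$. Apply this with $\psi=\frac12z^qH^{2q}$ over $\QQ_2$, with $\psi=z^d-dz^{d-1}$ over $\QQ_\ell$, and with $\psi=pz^d+z^{d-1}$ over $\QQ_p$. At infinity take $(\psi,x,y)=(4z(1-z),\frac12,1)$, for which $T=0$. Weak approximation gives a rational triple for which $\phi$ is admissible and has real coefficients as close as we like to those of $4z(1-z)$.

This $\phi$ maps $[0,y]$ onto itself, and it has a quadratic-like restriction whose critical point $x$ lands on the repelling fixed point $0$. By the straightening theorem \cite{DH}, the whole interval $[0,y]$ lies in the Julia set. The rational points of $[0,y]$ which escape at all the primes of bad reduction are dense in $[0,y]$, and Theorem \ref{MainThm}(b) applies to each of them.

\medskip

The proof has two parts. First we show that a point of type $(m,n)$ has degree $\gg d^{m+n}$, and that for large $n$ all points of this type are conjugate (Proposition \ref{DegProp}). At the prime $2$, tame inertia acts irreducibly on a group of wild translations, in the manner familiar from Serre \cite{Serre}. This divides the periodic points into large local orbits. The global energy inequality behind quantitative equidistribution \cite{BR,FRL}, together with a parity argument, forces these to form a single global orbit. Conditions (B) and (C) control the strictly preperiodic points by Eisenstein arguments of the kind used for backward orbits in \cite{JL}.

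The second part is Diophantine. Once the Galois orbits are known to be large, (a) follows from Roth's theorem, much as in \cite{ST}. That argument fails when $m$ and $n$ both grow, since the target of the approximation then moves through varying number fields. Instead we use a $2$-adic congruence in the style of Skolem to show that infinitely many integral points would make a product of B\"ottcher coordinates algebraic. Mahler's method excludes this.

We do not prove Conjecture \ref{IhConj} in full. Our method says nothing about maps which are not admissible. Even for admissible maps, it leaves open the points with $m$ and $n$ both large when $P$ fails the hypothesis of (b).

\section{Polynomial Dynamics Over Local Fields}

\subsection{Notation}

From now on $\phi$ is admissible, and preperiodic points are understood to be finite. We fix embeddings $\Qbar\subset\CC_v$. For a prime $v$, we normalize $\ord_v v=1$ and let $\Ocal_v$ be the ring of integers of $\CC_v$. A congruence with no stated modulus is modulo its maximal ideal. We fix $\alpha\in\Qbar$ with $\alpha^{d-1}=c_d$, so that $\alpha\phi^j$ has leading coefficient $\alpha^{d^j}$. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. They depend only on $\phi$, and in \S\ref{ProofSect} also on $P$ and $S$.

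\subsection{Discs and inertia at the prime $2$}

In this subsection $\ord=\ord_2$, and $B(x,s)=\{z\in\CC_2\mid\ord(z-x)\geq s\}$. Let $a_0=0$, and let $a_1,\dots,a_k$ be the roots of $H$. They lie in $\QQ_2^{\rm nr}$ and have distinct reductions. Put $d_0=q$ and $d_i=2q$ for $i\geq1$. Then $\sum d_i=d$, and
\begin{equation}\label{Model}
2\phi(z)\equiv\prod_{i=0}^k(z-a_i)^{d_i}+2b\pmod{4\Ocal_2[z]}.
\end{equation}
In particular every point outside $\Ocal_2$ escapes.

\begin{lem}\label{DiscLem}
Let $y\in\Ocal_2$, and let $0\leq s<1$ be rational. For each $i$ there is a solution $x_i\equiv a_i$ of $\phi(x_i)=y$. Any such solution has $\ord(x_i-a_i)\geq1/d_i$, with equality if $y\not\equiv b$. The set $\phi^{-1}(B(y,s))$ is the disjoint union of the discs $B(x_i,(1+s)/d_i)$. In affine coordinates which identify this disc and $B(y,s)$ with $\Ocal_2$, and send $x_i$ and $y$ to $0$, the map $\phi$ reduces to $t\mapsto\gamma t^{d_i}$ with $\gamma\neq0$.
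\end{lem}

\begin{proof}
The first two assertions are immediate from (\ref{Model}). Write the product in (\ref{Model}) as $(z-a_i)^{d_i}G(z)^q$, where $G\in\Ocal_2[z]$ and $G(x_i)$ is a unit. Let $\ord t\geq(1+s)/d_i$. As $d_i$ and $q$ are powers of $2$, we have
\begin{gather*}
(x_i-a_i+t)^{d_i}\equiv(x_i-a_i)^{d_i}+t^{d_i}\pmod 4,\\
\ord\big(G(x_i+t)^q-G(x_i)^q\big)\geq\min\{1,q\ord t\}\geq(1+s)/2.
\end{gather*}
Hence $2\phi(x_i+t)-2y$ differs from $G(x_i)^qt^{d_i}$ by a quantity of valuation at least $1+(1+s)/2>1+s$. This gives the asserted reduction. The degrees of $\phi$ on the $k+1$ discs add up to $d$, so there are no other preimages.
\end{proof}

For a word $w=i_0\cdots i_{j-1}$ of length $|w|=j$ in the letters $0,\dots,k$, put
\[
\Delta(w)=d_{i_0}\cdots d_{i_{j-1}},\qquad \pi(w)=\Delta(w)/d^j.
\]
Thus $\pi$ is a probability measure on the words of length $j$. Under it the degrees $d_{i_h}$ are independent, and each takes a given value with probability at most $\theta=1-1/\ell$.

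Let $B_w$ be the set of $z$ such that $\phi^h(z)\equiv a_{i_h}$ for $h<j$ and $\phi^j(z)\in\Ocal_2$. By Lemma \ref{DiscLem} and induction, $B_w$ is a disc $B(\cdot,s(w))$ which $\phi^j$ maps onto $\Ocal_2$ with degree $\Delta(w)$. Here
\begin{equation}\label{Radius}
s(w)=\sum_{w'}\frac1{\Delta(w')}<\frac13,
\end{equation}
the sum being over the nonempty initial segments $w'$ of $w$.

A preperiodic point $x$ has an itinerary $(i_h)_{h\geq0}$, given by $\phi^h(x)\equiv a_{i_h}$. If $x$ is periodic, let $r(x)$ be the least period of its {\em degree sequence} $(d_{i_h})_{h\geq0}$. It divides the period of $x$. For $|w|=n$, let $F_w$ be the set of fixed points of $\phi^n$ in $B_w$. Let $I={\rm Gal}(\bar\QQ_2/\QQ_2^{\rm nr})$. This group preserves itineraries.

\begin{lem}\label{InertiaLem}
For $|w|=n$, the set $F_w$ has $\Delta(w)$ elements; thus all fixed points of $\phi^n$ are simple. Let $x\in F_w$ have $r=r(x)>1$, and let $w_r$ consist of the first $r$ letters of $w$. Then the $I$-orbit of $x$ has at least $\Delta(w_r)$ elements. In particular, $I$ is transitive on $F_w$ if $r=n$.
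\end{lem}

\begin{proof}
Put $\Delta=\Delta(w)$. In a coordinate identifying $B_w$ with $\Ocal_2$, the polynomial $\phi^n(z)-z$ reduces to one of degree $\Delta$. So it has $\Delta$ zeros in $B_w$, counted with multiplicity. Let $x$ be one of them, let $w_j$ be the first $j$ letters of its itinerary, and put
\[
s=\sum_{j\geq1}\frac1{\Delta(w_j)}=\frac{\Delta}{\Delta-1}\,s(w).
\]
Applying Lemma \ref{DiscLem} along the cycle, we see that $\phi^n$ maps $B(x,s)$ to itself. For a suitable $\rho\in\bar\QQ_2$ with $\ord\rho=s$, it reduces to $t^\Delta$ in the coordinate $t=(z-x)/\rho$. Therefore reduction of $t$ identifies $F_w$ with the field $\FF_\Delta$.

An element $\tau\in I$ acts on $\FF_\Delta$ by an affine map $t\mapsto\chi(\tau)t+\beta(\tau)$, where $\chi(\tau)$ is the reduction of $\tau(\rho)/\rho$. The image of the tame character $\chi$ is the group $\mu_N$ of $N$-th roots of unity, where $N$ is the denominator of $s$. This number is odd. The order of $2$ modulo $N$ is the least period of the binary expansion of $s$. That expansion is a concatenation of blocks $0\cdots01$ of lengths $\log_2d_{i_0},\log_2d_{i_1},\dots$, so its least period is $\log_2\Delta(w_r)$. Thus the field $\FF_2[\mu_N]$ has $\Delta(w_r)$ elements.

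The translations in the image of $I$ form a group stable under multiplication by $\mu_N$, hence a vector space over $\FF_2[\mu_N]$. It remains to show that this space is nonzero. If it were zero, $x$ would have odd degree over $\QQ_2^{\rm nr}$. But the itinerary is not constant, so $\phi^{h+1}(x)\not\equiv b$ for some $h$. Then $\ord(\phi^h(x)-a_{i_h})=1/d_{i_h}$ has even denominator, a contradiction.
\end{proof}

\subsection{Ramification at the prime $\ell$}

By (B), every preperiodic point lies in $\Ocal_\ell$, and $z\in\Ocal_\ell$ is a unit if and only if $\phi(z)$ is.

\begin{lem}\label{EllLem}
Let $y$ have type $(m,n)$ with $m\geq1$.
\begin{itemize}
\item[{\bf (a)}] If $y$ is an $\ell$-adic unit, then $\phi(z)-y$ has no root in $\QQ(y)$.
\item[{\bf (b)}] Otherwise $n=1$ and $[\QQ(y):\QQ]\geq\kappa d^m$.
\end{itemize}
\end{lem}

\begin{proof}
Put $E=\QQ_\ell^{\rm nr}$ and $\ord=\ord_\ell$.

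{\bf (a)} For a unit $c\in E$, the first unit coefficient of $\phi(c+t)-\phi(c)$ is that of $t^\ell$. Call a unit $y$ {\em good} if $E(y)\neq E$ and $y-c$ is a uniformizer of $E(y)$ for some $c\in E$. The same then holds for every $c\in E$ congruent to $y$. Suppose that $y$ is good and $\phi(x)=y$, and choose $c\in E$ with $c\equiv x$. The constant term of $\phi(c+t)-y$ is a uniformizer of $E(y)$, so $x-c$ is a root of an Eisenstein factor of degree $\ell$. Hence $[E(x):E(y)]=\ell$ and $x$ is good.

It therefore suffices to show that a unit $y$ with $m=1$ is good. We have $\phi(y)=\phi(c)$ for a periodic unit $c\neq y$. Since $\phi^n(z)-z$ is separable modulo $\ell$, we have $c\in E$.

Suppose first that $y\not\equiv c$. Let $a$ and $a'$ be the roots of unity in $E$ congruent to $y$ and $c$. Then $a^d=a'^d$, and since $\ell\mid\phi'$,
\[
\phi(a)-\phi(c)\equiv\phi(a)-\phi(a')\equiv-d\,a^d(a^{-1}-a'^{-1})\pmod{\ell^2}.
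\]
This has valuation $1$, so $y-a$ is a root of an Eisenstein polynomial of degree $\ell$ over $E$.

Suppose next that $y\equiv c$. We have $\phi'(c)\equiv dc^{d-2}(c+1)\pmod{\ell^2}$, and $c\not\equiv-1$ because $-1$ is not periodic under $z^d$ modulo $\ell$. Thus $y-c$ is a root of an Eisenstein factor of degree $\ell-1\geq2$ of $(\phi(c+t)-\phi(c))/t$. In both cases $y$ is good.

{\bf (b)} There is a fixed point $c\in\ell\ZZ_\ell$. The numbers $t_j=\ord(\phi^j(y)-c)$ are positive and satisfy $t_{j+1}\geq\min\{dt_j,\,t_j+1\}$. So $\phi^m(y)=c$ and $n=1$. As $\phi^{m-1}(y)$ lies in the finite set $\phi^{-1}(c)\setminus\{c\}$, we have $t_{m-1}\leq C$. Hence $t_{j+1}\geq dt_j$ for all but at most $C$ indices $j<m-1$. This gives $0<t_0\leq C'd^{-m}$ for a constant $C'$, and so a ramification index at least $d^m/C'$.
\end{proof}

\subsection{Poles at the prime $p$}

Here $\ord=\ord_p$, with $p$ as in (C). Points with $\ord z<-1$ escape. If $\ord y\geq-1$, the Newton polygon shows that $\phi(z)=y$ has exactly one solution of valuation $-1$. The other $d-1$ solutions are integral if $y$ is integral, and otherwise have valuation $\ord(y)/(d-1)$.

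We say that $y\in\Qbar$ has a {\em pole of order $R\geq1$} if the normalized discrete valuation of $y$ is $-R$ at some place of $\QQ(y)$ above $p$.

\begin{lem}\label{PoleLem}
{\bf (a)} For each $n$, some point of type $(0,n)$ has a pole of order $1$.

{\bf (b)} Let $y$ be preperiodic but not periodic. Suppose that $y$ is an $\ell$-adic unit and has a pole of order $R$. If $\phi^j(x)=y$, then $[\QQ(x):\QQ(y)]\geq d^{j-R+1}$.
\end{lem}

\begin{proof}
{\bf (a)} By induction, the non-integral zeros of $\phi^n$ have valuations $-(d-1)^{-j}$ with $0\leq j<n$, and exactly $(d-1)^{n-1}$ of them have $j=n-1$. The reduction of $\phi^n$ has degree greater than $1$, so the same is true of $\phi^n(z)-z$. Its $(d-1)^{n-1}$ zeros of valuation $-(d-1)^{1-n}$ form an irreducible factor over $\QQ_p$, and their inverses are uniformizers of the fields they generate. They have least period $n$, because the first $n$ points of the orbit have distinct valuations.

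{\bf (b)} We use induction on $j$, the case $j=0$ being trivial. Let $y'=\phi^{j-1}(x)$. By Lemma \ref{EllLem}(a), the minimal polynomial of $y'$ over $\QQ(y)$ has degree at least $2$. So, at the place where $y$ has its pole, this polynomial has a root of valuation $\ord(y)/(d-1)$. We obtain a place of $\QQ(y')$, with relative ramification index $e\leq d-1$, where $y'$ has a pole of order $R'=Re/(d-1)$.

If $e=d-1$, then $R'=R$ and $[\QQ(y'):\QQ(y)]\geq d-1$. This degree must equal $d$, since $\phi(z)-y$ has no linear factor. If $e<d-1$, then $R'\leq R-1$. In either case the inductive hypothesis for $y'$ gives the result.
\end{proof}

By (C), $\phi$ has one simple critical point of valuation $-1$, and $d-2$ integral critical points counted with multiplicity. In particular its local degree is at most $d-1$ at every finite point, so no finite point is exceptional.

\begin{lem}\label{InvLem}
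The map $\phi$ is not conjugate to $z^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. Let $V$ be a proper irreducible subvariety of $\AA^r$ which is periodic under $(\phi,\dots,\phi)$, or of $\AA^{r+1}$ which is periodic under $(\phi,\dots,\phi,z^d)$. Then either some coordinate is constant on $V$, or $x_i=\phi^h(x_j)$ on $V$ for some $h\geq0$ and distinct $i,j\leq r$.
\end{lem}

\begin{proof}
Suppose that $\phi\circ\sigma=\sigma'\circ\phi$ with $\sigma,\sigma'$ affine. Then $\sigma$ permutes the critical points, preserving multiplicities. There are at least two of them, so the order of $\sigma$ divides $(d-1)!$. Thus $\sigma$ is a $p$-adic isometry whose multiplier $\zeta$ is a root of unity of order prime to $p$. It fixes the non-integral critical point $z_1$, which is the only simple one at distance greater than $1$ from all the others. If $z_2$ is another critical point, then $\sigma(z_2)-z_2=(\zeta-1)(z_2-z_1)$ is integral. So $\zeta=1$ and $\sigma$ is the identity. This proves the first assertion, because $z^d$ and $\pm T_d$ are even.

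Every Euclidean symmetry $\sigma$ of the complex Julia set $J$ satisfies $\phi\circ\sigma=\sigma^d\circ\phi$ \cite{Beardon}, so $J$ has no nontrivial symmetry. By \cite{SS}, the polynomials with Julia set $J$ are then the iterates of a single polynomial. That polynomial is $\phi$, since $d$ is not a perfect power. A polynomial commuting with an iterate of $\phi$ is a symmetry of $J$ if it has degree one, and has Julia set $J$ if it has larger degree. So in either case it is $\phi^h$ for some $h\geq0$.

Finally, Medvedev-Scanlon \cite[Thms.~2.30 and 6.24]{MS} show the following for any polynomial $\phi$ not conjugate to $z^d$ or $\pm T_d$. On a subvariety $V$ as in the statement, either a coordinate is constant, or $x_i=g(x_j)$ for distinct $i,j\leq r$ and a nonconstant polynomial $g$ commuting with an iterate of $\phi$.
\end{proof}

\section{Galois Orbits of Preperiodic Points}

\subsection{An energy inequality}

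Let $X$ be a set of $D\geq2$ preperiodic points which is stable under ${\rm Gal}(\Qbar/\QQ)$. The next estimate is well known (see \cite{BR,Benedetto}), and we include the short proof.

\begin{lem}\label{EnergyLem}
For $v\in\{2,p\}$ we have
\[
\sum_{x\neq x'\in X}\ord_v(x-x')\leq-\frac{D(D-1)}{d-1}\ord_vc_d+CD\log D.
\]
\end{lem}

\begin{proof}
If $i<D$ has digits $i_h$ in base $d$, then $f_i=\prod_h(\alpha\phi^h)^{i_h}$ has degree $i$ and leading coefficient $\alpha^i$. Hence
\[
\Pi=\prod_{x\neq x'}\alpha(x-x')=\pm\det\big(f_i(x)\big)_{0\leq i<D,\,x\in X}^2.
\]
At every place $v$ the numbers $|\alpha y|_v$, for $y$ preperiodic, are bounded, and at almost every place they are at most $1$. Each $f_i$ has $O(\log D)$ factors. So $\log|\Pi|_v\leq C_vD\log D$, with $C_v=0$ for almost all $v$. The product formula for $\Pi^{d-1}\in\QQ^\times$ now gives $\log|\Pi|_v\geq-CD\log D$.
\end{proof}

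For a word $w$, let $N_w$ be the number of points of $X$ in the $2$-adic disc $B_w$. Put
\[
V_j(X)=\sum_{|w|=j}\Delta(w)\Big(\frac{N_w}{\Delta(w)}-\frac D{d^j}\Big)^2=\sum_{|w|=j}\frac{N_w^2}{\Delta(w)}-\frac{D^2}{d^j}.
\]
By (\ref{Radius}),
\[
\sum_{x\neq x'}\ord_2(x-x')\geq\sum_{|w|\geq1}\frac{N_w(N_w-1)}{\Delta(w)}\geq\sum_{j\geq1}V_j(X)+\frac{D^2}{d-1}-\frac D3.
\]
Since $\ord_2c_d=-1$, the main term cancels against that of Lemma \ref{EnergyLem}, and we obtain
\begin{equation}\label{Variance}
V_j(X)\leq CD\log D\qquad\text{for all }j\geq1.
\end{equation}

\subsection{Periodic points}

In this subsection $X$ is a Galois orbit of points of type $(0,n)$, and $D=|X|\leq d^n$. Preperiodic points have bounded height, so by Northcott's theorem $D\to\infty$ as $n\to\infty$. We first show that $r(x)=n$ for most $x\in X$.

\begin{lem}\label{WindowLem}
Let $\epsilon>0$. If $n$ is large, then all but at most $\epsilon D$ points $x\in X$ satisfy $|r(x)-\log_dD|\leq C_\epsilon\log\log D$.
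\end{lem}

\begin{proof}
For the upper bound take $j=\lceil\log_dD\rceil$, and let $w(x)$ be the word of length $j$ with $x\in B_{w(x)}$. If $r(x)>j$, then Lemma \ref{InertiaLem} gives $N_{w(x)}/\Delta(w(x))\geq q^{r(x)-j}$. On the other hand, by (\ref{Variance}),
\[
\sum_{x\in X}\frac{N_{w(x)}}{\Delta(w(x))}=V_j(X)+\frac{D^2}{d^j}\leq CD\log D.
\]
So $q^{r(x)-j}\leq2C\epsilon^{-1}\log D$ for all but $\epsilon D/2$ points.

For the lower bound take $j=\lfloor\log_d(D/\log D)\rfloor$. For $1\leq h<j$, let $W_h$ be the set of words of length $j$ whose degree sequence has period $j-h$. Then $\pi(W_h)\leq\theta^h$. By the Cauchy-Schwarz inequality and (\ref{Variance}), the number of $x\in X$ with $r(x)=j-h$ is at most
\[
\sum_{w\in W_h}N_w\leq D\pi(W_h)+\big(d^j\pi(W_h)V_j(X)\big)^{1/2}\leq CD\theta^{h/2}.
\]
The sum over $h\geq h_0$ is at most $\epsilon D/2$ once $h_0$ is large in terms of $\epsilon$.
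\end{proof}

\begin{lem}\label{DivisorLem}
Let $\epsilon>0$. If $n$ is large and $s$ is a proper divisor of $n$, then fewer than $\epsilon D$ points $x\in X$ have $r(x)\mid s$.
\end{lem}

\begin{proof}
Suppose that this fails for a sequence of triples $(X,n,s)$ with $n\to\infty$. By Lemma \ref{WindowLem}, $s\to\infty$. Let $\Zcal$ be the set of all pairs $(\phi^h(x),\phi^{h+s}(x))$ with $h\geq0$ and $x\in X$, taken over all these triples. For each pair in $\Zcal$, a proportion at least $\epsilon$ of its Galois conjugates have two coordinates with the same degree sequence.

If $\Zcal$ were Zariski dense in $\AA^2$, it would contain a generic sequence, that is, one having only finitely many terms on any curve. By Yuan's theorem \cite[Thm.~3.1]{Yuan}, the Galois orbits of a generic sequence of preperiodic points of $(\phi,\phi)$ equidistribute on the $2$-adic Berkovich space toward the canonical measure. For $|w|=|w'|=j$, the bidisc $B_w\times B_{w'}$ defines an open and closed subset of the Berkovich filled Julia set, of measure $\pi(w)\pi(w')$. So the proportion of conjugates whose coordinates share their first $j$ degrees would tend to a limit at most $\theta^j$. For large $j$ this is a contradiction.

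Thus $\Zcal$ is not Zariski dense. It is infinite and $(\phi,\phi)$ maps it onto itself, so the one-dimensional components of its closure are periodic. One of them contains pairs with arbitrarily large $n$, and so it is neither horizontal nor vertical. By Lemma \ref{InvLem} it is the graph of some $\phi^h$, or the transpose of that graph. Then $s\equiv\pm h\pmod n$ for infinitely many of our triples. This is impossible, since $s\to\infty$ and $s\leq n/2$.
\end{proof}

\begin{prop}\label{PerProp}
For all large $n$, the points of type $(0,n)$ form a single Galois orbit.
\end{prop}

\begin{proof}
Let $X$ be such an orbit, and write $D=\delta d^n$. We first show that
\begin{equation}\label{Density}
\delta\geq n^{-C}.
\end{equation}
For $x\in X$, the integer $n/r(x)$ divides the product of the prime powers $t^a\,\|\,n$ for which $r(x)\mid n/t$. By Lemma \ref{DivisorLem} with $\epsilon=1/40$, the average of $\log(n/r(x))$ over $X$ is at most $\frac1{40}\log n$. So $n/r(x)\leq n^{1/4}$ for at least $9D/10$ points. By Lemma \ref{WindowLem}, at least $8D/10$ of these also satisfy $|r(x)-\log_dD|\leq C\log n$. Distinct divisors $n/e$ and $n/e'$ with $e,e'\leq n^{1/4}$ differ by at least $n^{1/2}$, so these points all have the same $r(x)$. By Lemma \ref{DivisorLem} this common value is $n$. This proves (\ref{Density}).

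Now put $j=\lfloor\sqrt n\rfloor$, and let $w$ range over the words of length $n-j$. Call $w$ {\em regular} if, for every $w'$ of length $j$, the points of $F_{ww'}$ have $r=n$. The degree sequence of an irregular word has a period at most $n/2$. So the irregular words have mass at most $n\theta^{n/2-j}$, which is $o(\delta)$ by (\ref{Density}).

If $w$ is regular, then by Lemma \ref{InertiaLem} each $F_{ww'}$ is either contained in $X$ or disjoint from it. Hence
\[
M_w:=\frac{N_w}{q^j\Delta(w)}=\sum_{w':\,F_{ww'}\subseteq X}\frac{\Delta(w')}{q^j}.
\]
The term indexed by $w'$ is $2$ raised to the number of nonzero letters of $w'$. Write $0^j$ for the word of $j$ zeros. We conclude that for regular $w$,
\begin{equation}\label{Parity}
M_w\text{ is an integer, and it is odd if and only if }F_{w0^j}\subseteq X.
\end{equation}
Since $\ell<q$, the bound (\ref{Variance}) gives
\[
\sum_w\pi(w)(M_w-\delta\ell^j)^2=\frac{V_{n-j}(X)}{d^{n-j}q^{2j}}\leq C\delta n\Big(\frac\ell q\Big)^j=o(\delta).
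\]
Let $M$ be an integer nearest to $\delta\ell^j$. It follows that, outside a set of words of mass $o(\delta)$, the word $w$ is regular and $M_w=M$.

We claim that $M$ is odd. The set $X'=\phi^{n-j}(X)$ is also a Galois orbit of size $D$. By (\ref{Variance}) for $X'$ and (\ref{Density}), the number of its points in $B_{0^j}$ is at least
\[
q^j\big(Dd^{-j}-V_j(X')^{1/2}\big)\geq\tfrac12\delta q^jd^{n-j}.
\]
This is also the number of points of $X$ in $\bigcup_wF_{w0^j}$, and $|F_{w0^j}|=\pi(w)q^jd^{n-j}$. So the words $w$ for which $F_{w0^j}$ meets $X$ have mass at least $\delta/2$. One of them is regular with $M_w=M$, and (\ref{Parity}) proves the claim.

By (\ref{Parity}) again, $F_{w0^j}\subseteq X$ for a set of words $w$ of mass $1-o(1)$. All the estimates are uniform in $X$, and two disjoint orbits cannot both have this property.
\end{proof}

\subsection{Points of arbitrary type}

Let $\mu$ be the M\"obius function. For $n\geq2$ there are $\nu(n)=\sum_{e\mid n}\mu(n/e)d^e$ points of type $(0,n)$. For $m\geq1$, the points of type $(m,n)$ are zeros of the generalized dynatomic polynomial
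\begin{equation}\label{Dynatomic}
\Phi_{m,n}=\prod_{e\mid n}\Big(\frac{\phi^{m+e}-\phi^m}{\phi^{m+e-1}-\phi^{m-1}}\Big)^{\mu(n/e)}\in\QQ[z].
\end{equation}
It has degree $D_{m,n}=(d-1)d^{m-1}\nu(n)$ and leading coefficient $\alpha^{D_{m,n}}$.

\begin{prop}\label{DegProp}
Every point of type $(m,n)$ has degree at least $\kappa d^{m+n}$ over $\QQ$. There is an $n_0$ such that $\Phi_{m,n}$ is irreducible over $\QQ$ for all $m\geq1$ and $n\geq n_0$.
\end{prop}

\begin{proof}
Choose $n_0\geq2$ so that Proposition \ref{PerProp} holds for $n\geq n_0$, and first let $n\geq n_0$. By Lemma \ref{PoleLem}(a), every point $y$ of type $(0,n)$ has a pole of order $1$. At the corresponding place, $\phi(z)-y$ has an irreducible factor of degree $d-1$ whose roots again have poles of order $1$. The remaining root is the periodic preimage of $y$, since that preimage lies in $\QQ(y)$. So every point of type $(1,n)$ has degree $(d-1)\nu(n)$ and a pole of order $1$. It is an $\ell$-adic unit by Lemma \ref{EllLem}(b). By Lemma \ref{PoleLem}(b), every point of type $(m,n)$ with $m\geq1$ has degree at least $D_{m,n}$. This proves both assertions for $n\geq n_0$.

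Now let $n<n_0$. If a preperiodic point has no pole, then the left side in Lemma \ref{EnergyLem} is nonnegative for its Galois orbit and $v=p$. As $\ord_pc_d=1$, its degree is bounded, so there are only finitely many such points. Choose $m_0\geq1$ so that every point of type $(m_0,n)$ has a pole. There are finitely many such points with $n<n_0$, so the orders of these poles are bounded. Lemmas \ref{PoleLem}(b) and \ref{EllLem}(b) give the degree bound for $m\geq m_0$. The finitely many remaining types are handled by decreasing $\kappa$.
\end{proof}

\section{Heights, Transcendence, and the Proof of Theorem \ref{MainThm}}\label{ProofSect}

\subsection{Canonical heights and the proof of part (a)}

Put $L=\QQ(P)$ and $P_j=\phi^j(P)$. We may enlarge $S$, and we do so in such a way that outside $S$ the coefficients of $\phi$ and the point $P$ are integral and $c_d$ is a unit. Let $G_v(z)=\lim d^{-j}\log^+|\phi^j(z)|_v$. Then
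\[
\sum_{v\in S}\ \sum_{\sigma:L\hookrightarrow\CC_v}G_v(\sigma P)=[L:\QQ]\,\hhat_\phi(P)>0.
\]
For a Galois orbit $X$ of preperiodic points, put $\Lambda_X(z)=\prod_{x\in X}\alpha(z-x)$. If the points of $X$ are $S$-integral with respect to $P$, then $|\Lambda_X(\sigma P)|_v=1$ for all $v\notin S$ and all $\sigma$. The product formula then gives
\begin{equation}\label{Product}
\sum_{v\in S}\sum_{\sigma}\log|\Lambda_X(\sigma P)|_v=0.
\end{equation}

We need two known results. First, Galois orbits of preperiodic points equidistribute toward the canonical measure at each place \cite{BR,CL,FRL}. The function $y\mapsto\log|\alpha(z-y)|_v$ is upper semicontinuous on the compact Berkovich filled Julia set, and its integral is $G_v(z)$. So for fixed $z$ and $\epsilon>0$, all but finitely many orbits $Y$ satisfy
\begin{equation}\label{Upper}
\log|\Lambda_Y(z)|_v\leq|Y|\,(G_v(z)+\epsilon).
\end{equation}
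Second, Silverman \cite[Thm.~E]{Silverman} deduced from Roth's theorem that if $z$ is algebraic and not preperiodic, and $\beta$ is algebraic and not exceptional, then
\begin{equation}\label{Roth}
\log|\phi^j(z)-\beta|_v\geq-o(d^j)\qquad\text{as }j\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainThm}(a)]
Suppose that there are infinitely many $S$-integral Galois orbits $X$ of types $(m,n)$ with $\min\{m,n\}\leq M$. Passing to a subsequence, we may assume that one of $m,n$ is fixed and that $N=m+n\to\infty$. Fix $v\in S$ and an embedding $\sigma$, and put $z=\sigma P$ and $\Psi=\phi^N-\phi^m$. We claim that
\begin{equation}\label{Lower}
\log|\alpha\Psi(z)|_v\geq d^NG_v(z)-o(d^N).
\end{equation}
This is clear if $z$ escapes, so assume that $G_v(z)=0$. If $m$ is fixed, apply (\ref{Roth}) with $\beta=\phi^m(z)$. If $n$ is fixed, then $\Psi(z)$ is a constant times the product of the numbers $\phi^m(z)-\beta$ over the fixed points $\beta$ of $\phi^n$, and (\ref{Roth}) applies to each factor.

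The polynomial $\alpha\Psi$ is a product of polynomials $\Lambda_Y$, one of which is $\Lambda_X$. Each occurs with multiplicity at most $(d-1)^m=o(d^N)$, because the fixed points of $\phi^n$ are simple and the local degrees of $\phi$ are at most $d-1$. Applying (\ref{Upper}) to the other factors and letting $\epsilon\to0$, we deduce from (\ref{Lower}) that
\[
\log|\Lambda_X(z)|_v\geq|X|\,G_v(z)-o(d^N).
\]
Summing over $v$ and $\sigma$ and using (\ref{Product}) gives $|X|\,\hhat_\phi(P)\leq o(d^N)$. But $|X|\geq\kappa d^N$ by Proposition \ref{DegProp}, a contradiction.
\end{proof}

\subsection{A transcendence lemma}

The B\"ottcher coordinate
\[
\Theta(z)=\alpha z\prod_{j\geq0}\Big(\frac{\phi^{j+1}(z)}{c_d\,\phi^j(z)^d}\Big)^{1/d^{j+1}}=\alpha z\,(1+O(1/z))
\]
is a Laurent series in $1/z$ over $\QQ(\alpha)$. It converges on a region $U=\{z\in\CC_2\mid|z|_2>C\}$, which we choose so that $\phi(U)\subseteq U$ and $|\Theta(z)|_2=|\alpha z|_2>1$ on $U$. It satisfies $\Theta\circ\phi=\Theta^d$. The following lemma is a $2$-adic relative of results of Nguyen \cite{Nguyen}, who also combines an auxiliary polynomial with the theorem of Medvedev-Scanlon.

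\begin{lem}\label{TransLem}
Let $z_1,\dots,z_r\in U$ be Galois conjugate algebraic numbers. Suppose that $\phi^j(z_1),\dots,\phi^j(z_r)$ are distinct for every $j$. Then $\prod_i\Theta(z_i)$ is transcendental.
\end{lem}

\begin{proof}
Write $1/\Theta(z)=\vartheta(1/z)$, where $\vartheta$ is a convergent power series over $\QQ(\alpha)$. Suppose that $\gamma=\prod_i\vartheta(1/z_i)$ is algebraic. Note that $0<|\gamma|_2<1$.

Let $N$ be a large integer and put $M=\lfloor N^{1+1/r}\rfloor$. Since $M^r<(N+1)^{r+1}$, there is a nonzero $F\in\QQ(\alpha)[T_1,\dots,T_r,Y]$, of degree at most $N$ in each variable, such that $F(T_1,\dots,T_r,\prod_i\vartheta(T_i))$ has no term of total degree less than $M$. The numbers
\[
\beta_j=F\big(1/\phi^j(z_1),\dots,1/\phi^j(z_r),\gamma^{d^j}\big)
\]
are values of this series, so $\log|\beta_j|_2\leq-\kappa Md^j+O_F(1)$. They lie in a number field independent of $N$ and $j$, and their heights are at most $CNd^j+O_F(1)$. Here $\kappa$ and $C$ depend on the $z_i$ but not on $N$. If $N$ is large enough, Liouville's inequality gives $\beta_j=0$ for all large $j$.

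So the orbit of $(z_1,\dots,z_r,\gamma)$ under $(\phi,\dots,\phi,z^d)$ is not Zariski dense. Its closure has a periodic component $V$ containing infinitely many points of the orbit. No coordinate is constant on $V$, since none of $z_1,\dots,z_r,\gamma$ is preperiodic. By Lemma \ref{InvLem}, $\phi^j(z_i)=\phi^{j+h}(z_{i'})$ for some $j,h\geq0$ and $i\neq i'$. The conjugate points $z_i$ and $z_{i'}$ have the same positive canonical height, so $h=0$. This contradicts the hypothesis.
\end{proof}

\subsection{The proof of part (b) and of the corollary}

\begin{proof}[Proof of Theorem \ref{MainThm}(b)]
Suppose that there are infinitely many $S$-integral preperiodic points. By part (a), we can choose a sequence of them whose types $(m,n)$ satisfy $m\to\infty$ and $n\to\infty$. Put $D=D_{m,n}$. By Proposition \ref{DegProp}, the Galois orbit $X$ of such a point has $\Lambda_X=\Phi_{m,n}$ once $n\geq n_0$. So the number
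\begin{equation}\label{UDef}
u=\Phi_{m,n}(P)=\prod_{e\mid n}\Big(\frac{P_{m+e}-P_m}{P_{m+e-1}-P_{m-1}}\Big)^{\mu(n/e)}\in L^\times
\end{equation}
is a unit outside $S$.

We first compute its remaining valuations, for $m$ and $n$ large. Fix a prime $v\in S$ and an embedding $\sigma:L\hookrightarrow\CC_v$, which we omit from the notation. If $P$ escapes, there is a rational $g>0$ with $\ord_v(\alpha P_j)=-gd^j$ for all large $j$. Then (\ref{UDef}) gives $\ord_vu=-gD$.

If $P$ is trapped, we claim that $\ord_vu=0$. The reduction of $P_j$ is eventually periodic, say of least period $r$. The factors in (\ref{UDef}) with $r\nmid e$ are units. For $r\mid e$, the quotient inside the parentheses is congruent to $\phi'(P_{m-1})$. This is a unit unless $\phi'$ vanishes somewhere on the reduced cycle. If it does vanish there, $\phi^r$ is a strict contraction on each residue class of the cycle, and so $|P_{j+e}-P_j|_v=|P_{j+r}-P_j|_v$ for all large $j$ and all positive multiples $e$ of $r$. The quotients with $r\mid e$ then all have the same absolute value. Since $\sum_{r\mid e\mid n}\mu(n/e)=0$ for $n>r$, the claim follows.

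Thus $N_{L/\QQ}(u)=\pm\prod_vv^{-g_vD}$, where $v$ runs over the primes in $S$ and the rational numbers $g_v$ do not depend on $(m,n)$. In other words, there is a fixed $\xi\in\Qbar^\times$ such that
\begin{equation}\label{Norm}
\xi^DN_{L/\QQ}(u)\text{ is a root of unity.}
\end{equation}

We now compute the same norm $2$-adically. Choose $j_0$ so that every conjugate of $P_{j_0}$ lies in $U$, and so that $[\QQ(P_j):\QQ]$ is constant for $j\geq j_0$. For $\sigma:L\hookrightarrow\CC_2$ and $j\geq j_0$ we have
\[
\alpha\,\sigma P_j=\Theta(\sigma P_{j_0})^{d^{j-j_0}}\big(1+O(1/\sigma P_j)\big).
\]
Let $e_0$ be the least divisor of $n$ with $\mu(n/e_0)\neq0$, and put $D'=D/d^{j_0}$. Substituting in (\ref{UDef}), we get
\[
\sigma u=\Theta(\sigma P_{j_0})^{D'}(1+\epsilon_\sigma),\qquad
\ord_2\epsilon_\sigma\geq\ord_2\frac{\sigma P_{m-1}}{\sigma P_{m-1+e_0}}\geq\kappa d^{m+e_0}.
\]
Put $\eta=\xi^{d^{j_0}}\prod_\sigma\Theta(\sigma P_{j_0})$, which does not depend on $(m,n)$. By (\ref{Norm}), $\eta$ is a unit of $\CC_2$, and its $2$-adic logarithm satisfies
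\[
\ord_2(D'\log\eta)\geq\kappa d^{m+e_0}.
\]
But $\nu(n)=\pm d^{e_0}(1+dt)$ for some integer $t$, so $\ord_2D'\leq C(m+e_0)$. Letting $m\to\infty$, we find that $\log\eta=0$. Hence $\eta$ is a root of unity, and $\prod_\sigma\Theta(\sigma P_{j_0})$ is algebraic. This number is a power of the product of $\Theta$ over the distinct conjugates of $P_{j_0}$, which is transcendental by Lemma \ref{TransLem}. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
We check the hypothesis of Theorem \ref{MainThm}(b) for a conjugate $z$ of $P$.

At the prime $2$, non-integral points escape, so assume that $z$ is integral. If $zH(z)$ is a unit, then $\phi(z)$ is not integral. Otherwise $2\mid zH(z)$, since $z$ is unramified. Then $\phi(z)\equiv b\equiv1\pmod2$, and $\phi^2(z)$ is not integral because $H(1)$ is odd. So $z$ escapes.

At an odd prime not dividing $2c_d$ there is nothing to prove. Let $v$ be an odd prime dividing $2c_d$, so that $\phi\in\ZZ_v[z]$, $\ord_vc_d=1$ and $\ord_vc_{d-1}=0$. If $z$ neither escapes nor is trapped, then, since it is unramified, all its iterates $z_j$ have valuation $-1$. The polynomial $v^{d-1}\phi(t/v)$ reduces to $t^{d-1}((c_d/v)t+c_{d-1})$, and each $vz_j$ reduces to its simple nonzero root. Therefore
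\[
\ord_v(z_{j+2}-z_{j+1})=\ord_v(z_{j+1}-z_j)+2-d\qquad\text{for all }j\geq0.
\]
These valuations are at least $-1$, so $z_1=z_0$. This is impossible, since $P$ is not preperiodic.
\end{proof}

\end{document}
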